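\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation-convention}{Notation and convention}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\twosilt}{\mathsf{2}\text{-}\mathsf{silt}\,}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Silting theory on rational planes]{Silting theory on rational planes and Demonet's conjecture in rank two}
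\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet's conjecture predicts that a finite dimensional algebra is $\tau$-tilting finite if its $g$-fan contains all lattice points.
We prove it for every algebra with two simple modules over an arbitrary field, with an explicit bound on the lattice points to be tested.
This settles the second brick-Brauer--Thrall conjecture and Enomoto's semibrick conjecture for these algebras.
For algebras with any number of simple modules, we prove the corresponding statement on each rational plane.
We deduce Demonet's conjecture for all algebras which have a disconnected exchange graph or have no maximal green sequence.
The general case remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $A$ be a finite dimensional algebra over a field $k$.
The $2$-term silting complexes of $A$ correspond to support $\tau$-tilting modules and to functorially finite torsion classes \cite{AIR}.
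If there are only finitely many basic ones, then $A$ is called \emph{$\tau$-tilting finite}.
By Demonet, Iyama and Jasso \cite{DIJ}, this happens precisely when $A$ has finitely many bricks.

The classes of $2$-term presilting complexes span a fan in the real Grothendieck group of $\proj A$, called the \emph{$g$-fan}.
It covers the whole space if and only if $A$ is $\tau$-tilting finite \cite{DIJ, As21}.
It is not known whether the lattice points suffice for this test.

\begin{dfn}
An element of $K_0(\proj A)$ is \emph{rigid} if it is the class of a $2$-term presilting complex.
The algebra $A$ is \emph{$E$-finite} if all elements of $K_0(\proj A)$ are rigid.
\end{dfn}

The following statements are conjectured for every $\tau$-tilting infinite algebra $A$, see the survey \cite{MP25}.
\begin{itemize}
\item[(i)] (Demonet's conjecture \cite[Question 3.49]{D}.) $A$ is not $E$-finite.
\item[(ii)] (The second brick-Brauer--Thrall conjecture \cite{M, STV}.) If $k$ is algebraically closed, then $A$ has infinitely many bricks of the same dimension.
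\item[(iii)] (Enomoto's conjecture \cite[Conjecture 5.12]{E}.) $A$ has an infinite semibrick, that is, an infinite set of pairwise Hom-orthogonal bricks.
\end{itemize}
Recently Asai \cite{As26} showed that (i) implies (iii), and Mousavand and Paquette \cite{MP26b} showed that (i) implies (ii).
These results start from a rational ray outside the $g$-fan.
What remains is to exclude a $g$-fan which misses only irrational rays.
Positive answers to (ii) were obtained earlier for classes of algebras whose modules are well understood, such as gentle and special biserial algebras \cite{P, STV}.
For arbitrary $\tau$-tilting infinite algebras it is known that infinitely many bricks are not $\tau$-rigid \cite{MP26a}.

To our knowledge, the conjectures have been open even for algebras with two simple modules.
Such an algebra is built from two arbitrary local algebras and two bimodules, and it is usually wild.
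Its $g$-fan is not subject to a uniform bound either: Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM2} realized every finite complete sign-coherent fan of rank two as a $g$-fan.

In this paper we settle the three conjectures for these algebras.
One lemma uses an argument from the reduction theorem of Kimura \cite[Section 4]{K}, which extends a theorem of Eisele, Janssens and Raedschelders \cite{EJR}.
For $2$-term complexes $X,Y$ over a noetherian algebra, $\Hom(X,Y[1])$ is the cokernel of a linear map over the base ring, so Nakayama's lemma controls it by its reduction.
In Section \ref{section-reduction} we apply this to the noetherian algebra $A[t]$, in order to compare a presilting complex with any other complex of the same class.

In Section \ref{section-planes} we use the comparison to show that the Euclidean algorithm on a pair of rigid classes terminates, even when it follows an irrational direction.
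For $2$-term complexes $X,Y$ put
\[
\iota(X,Y):=\dim_k\Hom(X,Y[1])+\dim_k\Hom(Y,X[1]).
\]
Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.
In the next theorem, $A$ has any number of simple modules.

\begin{thm}[Theorem \ref{thm-plane} and Corollary \ref{cor-density}]\label{intro-plane}
Let $X,Y$ be $2$-term presilting complexes of $A$, and $m=\iota(X,Y)$.
\begin{itemize}
\item[(a)] Assume that $a[X]+b[Y]$ is rigid for all coprime positive integers $a,b$ with $a+b\leq F_{m+1}$.
Then $\RR_{\geq0}[X]+\RR_{\geq0}[Y]$ is covered by at most $2^m$ cones of the $g$-fan.
\item[(b)] In any rational plane, each point outside the $g$-fan is a limit of rational points of the plane outside the $g$-fan.
\end{itemize}
\end{thm}

Our main result is deduced in Section \ref{section-two}.

\begin{thm}[Theorem \ref{thm-two} and Corollary \ref{cor-bricks}]\label{intro-two}
The conjectures {\rm (i)}, {\rm (ii)} and {\rm (iii)} hold for every finite dimensional algebra $A$ with two simple modules.
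More precisely, let $P_1,P_2$ be the indecomposable projective modules and $m_{ij}=\dim_k\Hom_A(P_i,P_j)$.
If $A$ is $\tau$-tilting infinite, then there is a non-rigid element
\[
a[P_j]-b[P_i]\qquad\text{with}\qquad \{i,j\}=\{1,2\},\quad a,b\geq1,\quad a+b\leq F_{m_{ij}+1}.
\]
\end{thm}

The equivalence of finiteness and $E$-finiteness extends to noetherian algebras with two simple modules over complete local rings, see Corollary \ref{cor-noetherian}.

In Section \ref{section-general} we return to algebras with any number of simple modules.

\begin{thm}[Corollary \ref{cor-general}]\label{intro-general}
Let $A$ be a finite dimensional algebra with $n$ simple modules.
The conjectures {\rm (i)}, {\rm (ii)} and {\rm (iii)} hold for $A$ in each of the following cases.
\begin{itemize}
\item[(a)] Some basic $2$-term presilting complex with $n-2$ indecomposable summands has infinitely many completions.
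\item[(b)] The exchange graph of $2$-term silting complexes is disconnected.
\item[(c)] $A$ has no maximal green sequence.
\item[(d)] The ratio $\dim_k\End_A(M)/(\dim_kM)^2$ takes arbitrarily small values on non-zero $\tau$-rigid modules $M$.
\end{itemize}
\end{thm}

Case (d) extends a result of \cite{MP23}, which produces a non-rigid element from infinitely many $\tau$-rigid bricks over a minimal $\tau$-tilting infinite algebra.

We do not prove the conjectures for all algebras with three or more simple modules.
Corollary \ref{cor-irrational} restricts the shape of a possible counterexample, and Example \ref{example-D4} shows where the argument stops.

\begin{notation-convention}
Modules are finitely generated left modules.
We may and do assume that $A$ is basic.
We write $|X|$ for the number of isomorphism classes of indecomposable summands of $X$, and put $n=|A|$.
The indecomposable projective modules are $P_1,\dots,P_n$.

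For a ring $\Lambda$, a \emph{$2$-term complex} is a complex $X=(d_X\colon X^{-1}\to X^0)$ in $\Kb(\proj\Lambda)$.
For $2$-term complexes $X,Y$ we put
\[
E(X,Y)=E_\Lambda(X,Y):=\Hom_{\Kb(\proj\Lambda)}(X,Y[1]).
\]
We call $X$ \emph{presilting} if $E(X,X)=0$, and \emph{silting} if in addition it generates $\Kb(\proj\Lambda)$ as a thick subcategory.
From now on, all presilting and silting complexes are $2$-term.
Over $A$ we put $e(X,Y):=\dim_kE(X,Y)$, so that $\iota(X,Y)=e(X,Y)+e(Y,X)$.

The set $\twosilt A$ of isomorphism classes of basic silting complexes is ordered by $T\geq T'$ if $E(T,T')=0$.
Its maximum is $A$, its minimum is $A[1]$, and the arrows of its Hasse quiver are the irreducible left mutations \cite{AIR}.
The \emph{exchange graph} is the underlying graph of this quiver.
A \emph{maximal green sequence} is a finite directed path from $A$ to $A[1]$.
A \emph{completion} of a presilting complex $U$ is an element $T\in\twosilt A$ with $U\in\add T$.

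We write $K_0=K_0(\proj A)$, $K_\RR=K_0\otimes\RR$ and $[X]=[X^0]-[X^{-1}]$.
A \emph{rational plane} is a $2$-dimensional subspace of $K_\RR$ spanned by elements of $K_0$.
\end{notation-convention}

\section{Reduction and presilting complexes}\label{section-reduction}
In this section, we recall the $g$-fan and show that a presilting complex has the smallest extension spaces among all complexes of its class.

\subsection{The $g$-fan}
For a presilting complex $U$, let $C(U)\subset K_\RR$ be the closed cone spanned by the classes of its indecomposable summands.
These are the cones of the $g$-fan, and we denote their union by $|\Sigma(A)|$.

\begin{prop}[\cite{AIR, DIJ}]\label{prop-known}
The following statements hold.
\begin{itemize}
\item[(a)] For a presilting complex $U$, there is a triangle $A\to Q\to U'\to A[1]$ such that $U'\in\add U$ and $U\oplus Q$ is silting.
\item[(b)] The classes of the indecomposable summands of any $T\in\twosilt A$ form a basis of $K_0$.
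\item[(c)] Presilting complexes with the same class are isomorphic.
\item[(d)] $A$ is $\tau$-tilting finite if and only if it has finitely many bricks. In this case $|\Sigma(A)|=K_\RR$.
\end{itemize}
\end{prop}

By (a) and (b), an element of $K_0$ is rigid if and only if it belongs to $|\Sigma(A)|$.
By (b) and (c), distinct elements of $\twosilt A$ have cones with disjoint interiors.

\subsection{A comparison of extension spaces}
Let $R$ be a commutative noetherian ring and $\Lambda$ a module-finite $R$-algebra.
For $2$-term complexes $X,Y$ of $\Lambda$, the $R$-module $E_\Lambda(X,Y)$ is the cokernel of
\begin{equation}\label{eq-gamma}
\gamma\colon\Hom_\Lambda(X^{-1},Y^{-1})\oplus\Hom_\Lambda(X^0,Y^0)\longrightarrow\Hom_\Lambda(X^{-1},Y^0),\qquad (f,g)\mapsto gd_X-d_Yf.
\end{equation}
In particular it is finitely generated.
Since the terms of $X$ are finitely generated projective, for any commutative $R$-algebra $S$ we have
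\begin{equation}\label{eq-base-change}
S\otimes_RE_\Lambda(X,Y)\simeq E_{S\otimes_R\Lambda}(S\otimes_RX,\,S\otimes_RY).
\end{equation}

The next lemma uses the argument of \cite[Proposition 4.2]{K}.

\begin{lem}\label{lem-lift}
Assume that $(R,\mfm)$ is local.
Let $X,Y$ be $2$-term complexes of $\Lambda$ with the same terms such that $d_Y-d_X\in\mfm\Hom_\Lambda(X^{-1},X^0)$.
If $X/\mfm X$ is a presilting complex of $\Lambda/\mfm\Lambda$, then $X\simeq Y$.
\end{lem}
\begin{proof}
We have $X/\mfm X=Y/\mfm Y$.
By \eqref{eq-base-change} and Nakayama's lemma, $E_\Lambda(X,Y)=0$, so $\gamma$ is surjective.
Since $\gamma$ is $R$-linear, there are $f\in\mfm\End_\Lambda(X^{-1})$ and $g\in\mfm\End_\Lambda(X^0)$ with $gd_X-d_Yf=d_Y-d_X$.
Thus $(1+g)d_X=d_Y(1+f)$.
The maps $1+f$ and $1+g$ are invertible, because $f$ and $g$ lie in the Jacobson radicals of the endomorphism algebras.
\end{proof}

Over an algebraically closed field, the following proposition expresses the known fact that a presilting complex has an open orbit in its space of presentations \cite{DF}.
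The proof by reduction works over any field.

\begin{prop}\label{prop-comparison}
Let $Z$ be a presilting complex of $A$ and $W$ a $2$-term complex with $[W]=[Z]$.
Then, for any $2$-term complex $U$,
\[
e(Z,U)\leq e(W,U)\qquad\text{and}\qquad e(U,Z)\leq e(U,W).
\]
\end{prop}
\begin{proof}
We have $Z^0\oplus W^{-1}\simeq W^0\oplus Z^{-1}$.
Adding the contractible complex $W^{-1}\xrightarrow{1}W^{-1}$ to $Z$, and $Z^{-1}\xrightarrow{1}Z^{-1}$ to $W$, we may assume that $Z$ and $W$ have the same terms.

Let $\Lambda=k[t]\otimes_kA$.
Let $\widetilde Z$ be the complex of $\Lambda$ with terms $k[t]\otimes_kZ^i$ and differential $(1-t)d_Z+td_W$.
Consider the finitely generated $k[t]$-module
\[
N:=E_\Lambda(\widetilde Z,\,k[t]\otimes_kU).
\]
Put $R=k[t]_{(t)}$.
By Lemma \ref{lem-lift}, $R\otimes_{k[t]}\widetilde Z\simeq R\otimes_kZ$.
Hence \eqref{eq-base-change} gives $N_{(t)}\simeq R\otimes_kE(Z,U)$, and $N$ has rank $e(Z,U)$.
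On the other hand, \eqref{eq-base-change} gives $N/(t-1)N\simeq E(W,U)$.
The dimension of this fibre is at least the rank of $N$, which proves the first inequality.
For the second one, use $E_\Lambda(k[t]\otimes_kU,\widetilde Z)$ instead.
\end{proof}

\section{The $g$-fan on a rational plane}\label{section-planes}
In this section, we prove Theorem \ref{intro-plane}.
The main point is that replacing one of two presilting complexes by the presilting complex of their sum strictly decreases $\iota$.
We combine Proposition \ref{prop-comparison} with the classical observation that a non-split extension has smaller extension spaces than the direct sum.

\begin{lem}\label{lem-descent}
Let $X,Y$ be presilting complexes with $\iota(X,Y)>0$.
\begin{itemize}
\item[(a)] If $Z$ is a presilting complex with $[Z]=[X]+[Y]$, then $\iota(X,Z)<\iota(X,Y)$ and $\iota(Z,Y)<\iota(X,Y)$.
\item[(b)] If $\iota(X,Y)=1$, then $[X]+[Y]$ is rigid.
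\end{itemize}
\end{lem}
\begin{proof}
By symmetry, we may assume that there is a non-zero $\xi\in E(X,Y)$.
Take a triangle
\[
Y\longrightarrow W\longrightarrow X\xrightarrow{\ \xi\ }Y[1].
\]
Then $W$ is a $2$-term complex with $[W]=[X]+[Y]$.
We have exact sequences
\begin{gather*}
\End(Y)\to E(X,Y)\to E(W,Y)\to E(Y,Y)=0,\\
\End(X)\to E(X,Y)\to E(X,W)\to E(X,X)=0.
\end{gather*}
In both of them the first map sends the identity to $\pm\xi\neq0$.
Thus $e(W,Y)<e(X,Y)$ and $e(X,W)<e(X,Y)$.
The exact sequences
\[
0=E(Y,Y)\to E(Y,W)\to E(Y,X),\qquad 0=E(X,X)\to E(W,X)\to E(Y,X)
\]
give $e(Y,W)\leq e(Y,X)$ and $e(W,X)\leq e(Y,X)$.
Therefore
\begin{equation}\label{eq-descent}
\iota(X,W)<\iota(X,Y)\qquad\text{and}\qquad\iota(W,Y)<\iota(X,Y).
\end{equation}

(a) This follows from \eqref{eq-descent} and Proposition \ref{prop-comparison}.

(b) By \eqref{eq-descent}, the outer terms of the exact sequence $E(W,Y)\to E(W,W)\to E(W,X)$ vanish.
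So $W$ is presilting.
\end{proof}

The main result of this section is obtained by following the Stern--Brocot subdivision of a quadrant.

\begin{thm}\label{thm-plane}
Let $X,Y$ be presilting complexes of $A$ and $m=\iota(X,Y)$.
Assume that $a[X]+b[Y]$ is rigid for all coprime positive integers $a,b$ with $a+b\leq F_{m+1}$.
Then there are an integer $1\leq r\leq2^m$, presilting complexes $X=U_0,U_1,\dots,U_r=Y$ and pairs
\[
(1,0)=(a_0,b_0),\ (a_1,b_1),\ \dots,\ (a_r,b_r)=(0,1)
\]
of non-negative integers with the following properties.
\begin{itemize}
\item[(a)] $[U_j]=a_j[X]+b_j[Y]$ and $a_j+b_j\leq F_{m+2}$ for $0\leq j\leq r$.
\item[(b)] $a_jb_{j+1}-a_{j+1}b_j=1$, and $U_j\oplus U_{j+1}$ is presilting, for $0\leq j<r$.
\end{itemize}
In particular, $\RR_{\geq0}[X]+\RR_{\geq0}[Y]$ is covered by the cones $C(U_j\oplus U_{j+1})$.
\end{thm}
\begin{proof}
For $u=(a,b)\in\ZZ_{\geq0}^2$, put $\theta(u)=a[X]+b[Y]$ and $s(u)=a+b$.
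By a \emph{pair of depth $d$} we mean a pair $(u,v)$ in $\ZZ_{\geq0}^2$ with $\det(u,v)=1$, together with presilting complexes $U,V$ of classes $\theta(u),\theta(v)$, such that
\[
\iota(U,V)\leq m-d,\qquad \min\{s(u),s(v)\}\leq F_{d+1},\qquad \max\{s(u),s(v)\}\leq F_{d+2}.
\]
The vectors $(1,0),(0,1)$ and the complexes $X,Y$ form a pair of depth $0$.

Take a pair of depth $d$.
If $\iota(U,V)=0$, then $U\oplus V$ is presilting, and we leave the pair as it is.
Assume that $\iota(U,V)>0$, and put $w=u+v$.
The entries of $w$ are positive and coprime, and $s(w)\leq F_{d+3}$.
We claim that $\theta(w)$ is rigid.
If $\iota(U,V)=1$, this is Lemma \ref{lem-descent} (b).
If $\iota(U,V)\geq2$, then $d\leq m-2$, so $s(w)\leq F_{m+1}$ and our assumption applies.

Let $Z$ be a presilting complex of class $\theta(w)$.
By Lemma \ref{lem-descent} (a), both $(u,w)$ with $U,Z$ and $(w,v)$ with $Z,V$ are pairs of depth $d+1$.
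We replace the given pair by these two.

A pair of depth $m$ has $\iota(U,V)=0$.
Hence the process stops at depth at most $m$, and it leaves at most $2^m$ pairs.
Listing them in order, we obtain (a) and (b).
Their cones subdivide $\RR_{\geq0}^2$, which gives the last assertion.
\end{proof}

\begin{cor}\label{cor-density}
Let $H\subset K_\RR$ be a rational plane.
Then the rational points of $H\setminus|\Sigma(A)|$ are dense in $H\setminus|\Sigma(A)|$.
\end{cor}
\begin{proof}
Let $\theta\in H\setminus|\Sigma(A)|$, and let $O$ be a convex open neighborhood of $\theta$ in $H$.
Suppose that all rational points of $O$ belong to $|\Sigma(A)|$.
Since $\theta\neq0$ and $\dim H=2$, there are linearly independent rational points $x,y\in O$ with $\theta\in\RR_{\geq0}x+\RR_{\geq0}y$.
Each non-zero lattice point of this cone is a positive multiple of a rational point of the segment from $x$ to $y$, and so it is rigid.
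Apply Theorem \ref{thm-plane} to presilting complexes whose classes are positive multiples of $x$ and $y$.
We obtain $\theta\in|\Sigma(A)|$, a contradiction.
\end{proof}

\section{Algebras with two simple modules}\label{section-two}
In this section, we assume that $n=2$ and put $m_{ij}=\dim_k\Hom_A(P_i,P_j)$.

\begin{thm}\label{thm-two}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $A$ is $\tau$-tilting finite.
\item[(b)] $A$ is $E$-finite.
\item[(c)] The element $a[P_j]-b[P_i]$ is rigid whenever $\{i,j\}=\{1,2\}$ and $a,b$ are coprime positive integers with $a+b\leq F_{m_{ij}+1}$.
\end{itemize}
In this case, $\twosilt A$ has at most $2+2^{m_{12}}+2^{m_{21}}$ elements.
\end{thm}
\begin{proof}
By Proposition \ref{prop-known} (d), (a) implies (b).
Clearly (b) implies (c).

Assume (c).
Two of the four coordinate quadrants of $K_\RR$ are $C(A)$ and $C(A[1])$.
Each of the other two is spanned by the classes of $X=P_j$ and $Y=P_i[1]$, where $\{i,j\}=\{1,2\}$.
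We have $E(X,Y)=0$ and $E(Y,X)\simeq\Hom_A(P_i,P_j)$, so $\iota(X,Y)=m_{ij}$.
By Theorem \ref{thm-plane} and Proposition \ref{prop-known} (a), this quadrant is covered by the cones of at most $2^{m_{ij}}$ silting complexes.

Thus the cones of at most $2+2^{m_{12}}+2^{m_{21}}$ elements of $\twosilt A$ cover $K_\RR$.
For any $T\in\twosilt A$, the interior of $C(T)$ meets the interior of one of these cones.
Hence $T$ is one of these elements.
\end{proof}

To pass to bricks, we use two recent results, which hold for any $n$.

\begin{prop}\label{prop-cited}
Let $B$ be a finite dimensional $k$-algebra which is not $E$-finite.
\begin{itemize}
\item[(a)] \cite{As26} $B$ has an infinite semibrick.
\item[(b)] \cite{MP26b} If $k$ is algebraically closed, then there are a weight $\theta$ and an integer $d$ such that $B$ has infinitely many pairwise non-isomorphic $\theta$-stable bricks of dimension $d$.
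\end{itemize}
\end{prop}

Combining this with Theorem \ref{thm-two}, we obtain the next corollary, which completes the proof of Theorem \ref{intro-two}.

\begin{cor}\label{cor-bricks}
Let $A$ be an algebra with two simple modules and infinitely many bricks.
Then $A$ has an infinite semibrick.
If $k$ is algebraically closed, then $A$ has infinitely many bricks of the same dimension which are stable for the same weight.
\end{cor}

Kimura's theorem carries the result over to noetherian algebras.

\begin{cor}\label{cor-noetherian}
Let $(R,\mfm)$ be a commutative complete local noetherian ring, and $\Lambda$ a module-finite $R$-algebra with two simple modules.
Then $\twosilt\Lambda$ is finite if and only if each element of $K_0(\proj\Lambda)$ is the class of a presilting complex.
\end{cor}
\begin{proof}
Put $B=\Lambda/\mfm\Lambda$.
Since $\Lambda$ is semiperfect and $\mfm\Lambda$ lies in its radical, reduction identifies $K_0(\proj\Lambda)$ with $K_0(\proj B)$.
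By \cite[Proposition 4.2 and Theorem 4.3]{K}, a $2$-term complex of $\Lambda$ is presilting if and only if so is its reduction, and $\twosilt\Lambda\simeq\twosilt B$.
Every $2$-term complex of $B$ lifts to $\Lambda$.
So the assertion follows from Theorem \ref{thm-two} for $B$.
\end{proof}

\section{$E$-finite algebras of arbitrary rank}\label{section-general}
In this section, $n$ is arbitrary.
We establish several properties of $E$-finite algebras, and deduce Theorem \ref{intro-general}.

\subsection{Completions and mutation}
We use Jasso's reduction and its description on Grothendieck groups.

\begin{prop}[{\cite{J}, \cite[Section 4]{As21}, \cite[Section 4]{AHIKM1}}]\label{prop-Jasso}
For a presilting complex $U$, there is a finite dimensional $k$-algebra $B_U$ with $n-|U|$ simple modules which has the following properties.
\begin{itemize}
\item[(a)] The completions of $U$ form an interval of $\twosilt A$, which is isomorphic to $\twosilt B_U$ as a poset.
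\item[(b)] There is a surjective homomorphism $\pi\colon K_0\to K_0(\proj B_U)$ such that $\pi[U]=0$, and $\pi[X]$ is rigid whenever $X\oplus U$ is presilting.
\end{itemize}
\end{prop}

\begin{lem}\label{lem-inherit}
If $A$ is $E$-finite, then so is $B_U$ for every presilting complex $U$.
\end{lem}
\begin{proof}
Let $\theta\in K_0$.
For $l\geq0$, let $X_l$ be a presilting complex of class $\theta+l[U]$.
By Lemma \ref{lem-descent} (a), we have $\iota(X_{l+1},U)<\iota(X_l,U)$ as long as $\iota(X_l,U)>0$.
Hence $X_l\oplus U$ is presilting for some $l$, and $\pi(\theta)=\pi[X_l]$ is rigid.
Since $\pi$ is surjective, the assertion follows.
\end{proof}

\begin{thm}\label{thm-mutation}
Let $A$ be $E$-finite.
\begin{itemize}
\item[(a)] Each presilting complex $U$ with $|U|=n-2$ has finitely many completions.
\item[(b)] The exchange graph of $A$ is connected.
\item[(c)] $A$ has a maximal green sequence.
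\end{itemize}
\end{thm}
\begin{proof}
(a) By Lemma \ref{lem-inherit} and Theorem \ref{thm-two}, the algebra $B_U$ is $\tau$-tilting finite.
Now apply Proposition \ref{prop-Jasso} (a).

We prove (b) and (c) by induction on $n$.
They are clear for $n\leq1$, so let $n\geq2$.
By Lemma \ref{lem-inherit}, the induction hypothesis applies to $B_U$ for each non-zero presilting complex $U$.
Thus the completions of $U$ form a connected subgraph, and there is a finite directed path from the largest completion to the smallest one.

(b) Let $T,T'\in\twosilt A$.
Changing the multiplicities of summands, we choose $X,Y$ with $\add X=\add T$ and $\add Y=\add T'$ such that $[X]$ and $[Y]$ are linearly independent.
Let $U_0,\dots,U_r$ be given by Theorem \ref{thm-plane}.
Each $U_j$ is non-zero, so its completions form a connected subgraph.
The subgraphs for $U_j$ and $U_{j+1}$ meet, since $U_j\oplus U_{j+1}$ has a completion.
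The first subgraph contains $T$ and the last one contains $T'$.

(c) Put $\rho=[A]$, and note that $\rho$ and $[P_1]$ are linearly independent.
Apply Theorem \ref{thm-plane} to $(A,P_1)$ and to $(P_1,A[1])$, and join the two sequences.
We obtain non-zero presilting complexes
\[
A=U_0,\ U_1,\ \dots,\ U_r=A[1]
\]
such that each $V_j:=U_j\oplus U_{j+1}$ is presilting.
Their classes turn strictly monotonically from $\rho$ to $-\rho$ in the half plane $\RR\rho+\RR_{\geq0}[P_1]$, and consecutive classes are linearly independent.

We first show that $V_j$ is silting.
Take a triangle $A\to Q\to V'\to A[1]$ for $V_j$ as in Proposition \ref{prop-known} (a).
Since $\rho\in\QQ[U_j]+\QQ[U_{j+1}]$, the class $[Q]=\rho+[V']$ lies in the span of the classes of the summands of $V_j$.
By Proposition \ref{prop-known} (b) for $V_j\oplus Q$, we have $Q\in\add V_j$.
So $V_j$ is silting, and we regard it as an element of $\twosilt A$.
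In this sense $V_0=A$ and $V_{r-1}=A[1]$.

Let $0<j<r$, and let $S$ be a completion of $U_j$.
By the position of the classes, there are integers $a\geq0$ and $b,c>0$ with $c[U_{j-1}]=a[U_j]+b[A]$.
Proposition \ref{prop-comparison} for $Z=U_{j-1}^{\oplus c}$ and $W=U_j^{\oplus a}\oplus A^{\oplus b}$ gives
\[
c\,e(U_{j-1},S)\leq a\,e(U_j,S)+b\,e(A,S)=0.
\]
Hence $V_{j-1}\geq S$.
In the same way, a positive multiple of $[U_{j+1}]$ is a non-negative integral combination of $[U_j]$ and $[A[1]]$, and $e(S,A[1])=0$.
Hence $e(S,U_{j+1})=0$, and $S\geq V_j$.

Thus $V_{j-1}$ is the largest completion of $U_j$ and $V_j$ is the smallest one.
So there is a finite directed path from $V_{j-1}$ to $V_j$.
The composite of these paths is a maximal green sequence.
\end{proof}

\subsection{Endomorphisms of $\tau$-rigid modules}
Let $\langle-,-\rangle$ be the pairing between $K_\RR$ and $A$-modules given by $\langle[P],N\rangle=\dim_k\Hom_A(P,N)$ for $P\in\proj A$.
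The following formula is a special case of Fei's results on tropical $F$-polynomials \cite{F}.
We include a proof which is valid over any field.

\begin{lem}\label{lem-tropical}
Let $X$ be a presilting complex and $M=H^0(X)$.
For any $A$-module $N$,
\[
\dim_k\Hom_A(M,N)=\max\{\langle[X],L\rangle\mid L\text{ is a submodule of }N\}.
\]
Moreover, $\dim_k\End_A(M)=\langle[X],M\rangle$.
\end{lem}
\begin{proof}
For a module $L$, the map $\Hom_A(d_X,L)$ has kernel $\Hom_A(M,L)$.
Hence $\langle[X],L\rangle\leq\dim_k\Hom_A(M,L)$, with equality if this map is surjective.
Since $X$ is presilting, the map is surjective for $L=M$, and therefore for every $L\in\Fac M$, that is, for every factor module of a finite direct sum of copies of $M$.
This gives the last assertion.
It also shows that the maximum is at most $\dim_k\Hom_A(M,N)$, and that this value is attained when $L$ is the sum of the images of all maps $M\to N$.
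\end{proof}

The proof of the next theorem adapts Drozd's classical argument on weakly positive quadratic forms.

\begin{thm}\label{thm-quadratic}
If $A$ is $E$-finite, then there is a constant $c>0$ such that $\dim_k\End_A(M)\geq c\,(\dim_kM)^2$ for all $\tau$-rigid modules $M$.
\end{thm}
\begin{proof}
Let $I_j$ be the injective hull of the top of $P_j$.
For $\theta=\sum_j\theta_j[P_j]\in K_\RR$, put
\[
f_j(\theta)=\max_{L\subseteq I_j}\langle\theta,L\rangle,\qquad f(\theta)=\sum_jf_j(\theta),\qquad q(\theta)=\sum_j\theta_jf_j(\theta).
\]
Each $f_j$ is the maximum of finitely many integral linear forms.
For any module $M$ we have $\dim_k\Hom_A(M,I_j)=\dim_k\Hom_A(P_j,M)$.
Therefore Lemma \ref{lem-tropical} shows that, for a presilting complex $X$ with $M=H^0(X)$,
\begin{equation}\label{eq-fq}
f([X])=\dim_kM\qquad\text{and}\qquad q([X])=\langle[X],M\rangle=\dim_k\End_A(M).
\end{equation}
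Since $A$ is $E$-finite, $q\geq0$ on $K_0$.
By homogeneity and continuity, $q\geq0$ on $K_\RR$.

Suppose that there are non-zero $\tau$-rigid modules $M_l$ with $\dim_k\End_A(M_l)/(\dim_kM_l)^2\to0$.
Let $X_l$ be the minimal projective presentation of $M_l$, which is presilting.
The dimensions of its terms are bounded by a constant multiple of $\dim_kM_l$.
Hence a subsequence of $[X_l]/\dim_kM_l$ converges to some $\theta$.
By \eqref{eq-fq}, we have $f(\theta)=1$ and $q(\theta)=0$.

There is a rational polyhedral cone $\sigma$ which contains $\theta$ in its relative interior, and on which all $f_j$ are given by integral linear forms.
On $\sigma$, the function $q$ agrees with a rational quadratic form $q'$ on the linear span of $\sigma$.
Since $q'$ has a local minimum at $\theta$, the vector $\theta$ lies in the radical of $q'$.
This radical is a rational subspace.
So it contains a rational point $\theta'\in\sigma$ which is close enough to $\theta$ to satisfy $f(\theta')>0$.
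A positive multiple of $\theta'$ is the class of a presilting complex $X$.
By \eqref{eq-fq}, $H^0(X)\neq0$ and $\End_A(H^0(X))=0$, a contradiction.
\end{proof}

\subsection{Consequences for the conjectures}
\begin{cor}\label{cor-general}
In each of the cases {\rm (a)--(d)} of Theorem \ref{intro-general}, the algebra $A$ is not $E$-finite and has an infinite semibrick.
If $k$ is algebraically closed, then $A$ also has infinitely many bricks of the same dimension.
\end{cor}
\begin{proof}
By Theorems \ref{thm-mutation} and \ref{thm-quadratic}, $A$ is not $E$-finite.
Now apply Proposition \ref{prop-cited}.
\end{proof}

We end this section with a restriction on the points which the $g$-fan of a counterexample could miss.

\begin{cor}\label{cor-irrational}
Let $A$ be $E$-finite and $\theta=\sum_j\theta_j[P_j]\notin|\Sigma(A)|$.
Then $\theta_1,\dots,\theta_n$ span a $\QQ$-vector space of dimension at least three.
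If $n=3$, then each connected subset of $K_\RR\setminus|\Sigma(A)|$ is contained in a ray.
\end{cor}
\begin{proof}
If the dimension is at most two, then $\theta$ lies in a rational line or a rational plane.
Such a subspace is contained in $|\Sigma(A)|$ by $E$-finiteness and Corollary \ref{cor-density}.
For $n=3$, two non-zero vectors on different rays are strictly separated by a rational plane, and a connected set containing both of them meets this plane.
\end{proof}

\section{Examples}\label{section-example}
In this section, we carry out the subdivision in a small case, and explain why the argument is confined to planes.

\begin{example}
Let $S=k[x]/(x^m)$ and
\[
A=\begin{bmatrix}k&S\\0&S\end{bmatrix}.
\]
Then $m_{12}=m$ and $m_{21}=0$.
A complex $P_1^{\oplus b}\to P_2^{\oplus a}$ is given by a $k$-linear map $k^b\to S^a$.
For $0\leq b\leq m$, let $S_b$ be the span of $1,x,\dots,x^{b-1}$, and let $Z_b$ be the complex given by the inclusion $S_b\to S$.
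By \eqref{eq-gamma}, $E(Z_b,Z_c)$ is the cokernel of the multiplication map $S\to\Hom_k(S_b,S/S_c)$.
Also $e(P_1[1],Z_b)=m-b$.

Let $m=3$.
Then $Z_0=P_2,Z_1,Z_2,Z_3$ are presilting.
The test of Theorem \ref{thm-two} (c) involves $(a,b)=(1,1),(1,2),(2,1)$, and these classes are realized by the presilting complexes $Z_1$, $Z_2$ and $Z_0\oplus Z_1$.
Hence $A$ is $\tau$-tilting finite.
We have $\iota(Z_1,Z_2)=1$, and the subdivision in the proof of Theorem \ref{thm-plane} ends with the pairs
\[
(1,0),\quad(1,1),\quad(2,3),\quad(1,2),\quad(1,3),\quad(0,1).
\]
This is the familiar fan of type $G_2$.
The pair $(2,3)$ attains the bound $F_{m+2}=5$.
\end{example}

\begin{example}\label{example-D4}
One may try to subdivide a cone of higher dimension in the same way, using the sum of $\iota$ over all pairs of generators.
This sum can increase.
Let $A$ be the path algebra of type $D_4$ with simple modules $S_0,\dots,S_3$, oriented so that $\operatorname{Ext}_A^1(S_i,S_0)\neq0$ for $i=1,2,3$.
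We identify modules with their minimal projective presentations.
For the generators $S_0,S_1,S_2,S_3$ the sum is $3$.
Let $Z$ be the non-split extension of $S_1$ by $S_0$.
For the generators $S_0,Z,S_2,S_3$ the sum is $4$, since $\iota(S_i,S_0)=\iota(S_i,Z)=1$ for $i=2,3$.
Thus a proof of Demonet's conjecture in general needs a further idea.
\end{example}

\begin{thebibliography}{AHIKM2}

\bibitem[AIR]{AIR}
T. Adachi, O. Iyama, I. Reiten,
\emph{$\tau$-tilting theory},
Compos. Math. 150 (2014), no. 3, 415--452.

\bibitem[AHIKM1]{AHIKM1}
T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno,
\emph{Fans and polytopes in tilting theory I: Foundations},
Compos. Math., to appear.

\bibitem[AHIKM2]{AHIKM2}
T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno,
\emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2},
preprint, 2023.

\bibitem[As21]{As21}
S. Asai,
\emph{The wall-chamber structures of the real Grothendieck groups},
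Adv. Math. 381 (2021), 107615.

\bibitem[As26]{As26}
S. Asai,
\emph{Bicompact torsion classes and conjectures on brick infinite algebras},
arXiv:2604.04505.

\bibitem[D]{D}
L. Demonet,
\emph{Combinatorics of mutations in representation theory},
Habilitation thesis, 2017.

\bibitem[DIJ]{DIJ}
L. Demonet, O. Iyama, G. Jasso,
\emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors},
Int. Math. Res. Not. IMRN 2019, no. 3, 852--892.

\bibitem[DF]{DF}
H. Derksen, J. Fei,
\emph{General presentations of algebras},
Adv. Math. 278 (2015), 210--237.

\bibitem[EJR]{EJR}
F. Eisele, G. Janssens, T. Raedschelders,
\emph{A reduction theorem for $\tau$-rigid modules},
Math. Z. 290 (2018), no. 3--4, 1377--1413.

\bibitem[E]{E}
H. Enomoto,
\emph{Monobrick, a uniform approach to torsion-free classes and wide subcategories},
Adv. Math. 393 (2021), 108113.

\bibitem[F]{F}
J. Fei,
\emph{Tropical $F$-polynomials \& general presentations},
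J. Lond. Math. Soc. (2) 107 (2023), 2079--2120.

\bibitem[J]{J}
G. Jasso,
\emph{Reduction of $\tau$-tilting modules and torsion pairs},
Int. Math. Res. Not. IMRN 2015, no. 16, 7190--7237.

\bibitem[K]{K}
Y. Kimura,
\emph{Tilting and silting theory of Noetherian algebras},
arXiv preprint, 2020.

\bibitem[M]{M}
K. Mousavand,
\emph{$\tau$-tilting finiteness of non-distributive algebras and their module varieties},
arXiv:1910.02251.

\bibitem[MP23]{MP23}
K. Mousavand, C. Paquette,
\emph{Minimal ($\tau$-)tilting infinite algebras},
Nagoya Math. J. 249 (2023), 221--238.

\bibitem[MP25]{MP25}
K. Mousavand, C. Paquette,
\emph{On the bricks (Schur representations) of finite dimensional algebras},
arXiv:2508.11789.

\bibitem[MP26a]{MP26a}
K. Mousavand, C. Paquette,
\emph{Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks},
arXiv:2606.27063.

\bibitem[MP26b]{MP26b}
K. Mousavand, C. Paquette,
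\emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras},
arXiv:2609.31417.

\bibitem[P]{P}
P.-G. Plamondon,
\emph{$\tau$-tilting finite gentle algebras are representation-finite},
arXiv:1809.06313.

\bibitem[STV]{STV}
S. Schroll, H. Treffinger, Y. Valdivieso,
\emph{On band modules and $\tau$-tilting finiteness},
Math. Z. 299 (2021), 2405--2417.

\end{thebibliography}
\end{document}
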